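\documentclass[reqno,a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}
\setlist[enumerate]{label=\textup{(\alph*)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ch}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\aut}{aut}

\title{Growth constants of minor-closed classes are well-ordered}
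\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cA$ be a proper minor-closed class of graphs, $\cA(n)$ the set of its members on vertex set $\{1,\ldots,n\}$, and $\gamma(\cA):=\limsup(|\cA(n)|/n!)^{1/n}$ its growth constant. We show that for every real $c\geq 0$ there are finitely many minor-closed classes of bounded path-width such that $\gamma(\cA)>c$ if and only if $\cA$ contains one of them. Consequently the set of all growth constants is well-ordered, which answers a question of Bernardi, Noy, and Welsh. We also prove that this set is closed, that its order type is the maximal order type of the graph minor relation, and that $\gamma(\cA)$ can be computed to any precision from the excluded minors of $\cA$.
\end{abstract}

\maketitle

\section{Introduction and results}\label{sec:intro}

\subsection{Motivation}
For a class $\cA$ of graphs, let $\cA(n)$ be the set of its members with vertex set $[n]:=\{1,\ldots,n\}$ and let $A(n)\in_R\cA(n)$ be a uniformly chosen element. The class is {\em minor-closed} if it contains all minors of its members, and {\em proper} if some graph does not belong to it. Norine, Seymour, Thomas, and Wollan \cite{NSTW} proved that the {\em growth constant}
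\begin{align}\label{eq:gamma}
\gamma(\cA):=\limsup_{n\to\infty}\left(\frac{|\cA(n)|}{n!}\right)^{1/n}
\end{align}
of every proper minor-closed class is finite.

Much of what is known about $A(n)$ is derived from counting. If the excluded minors of $\cA$ are 2-connected, then $\gamma(\cA)$ governs the limiting distribution of the small components of $A(n)$, as shown by McDiarmid \cite{McD}. Gim\'enez and Noy \cite{GN} enumerated the class $\cP$ of planar graphs and found $\gamma(\cP)\approx 27.227$. Their work underlies the results on the maximum degree of random planar graphs by Drmota, Gim\'enez, Noy, Panagiotou, and Steger \cite{DGNPS} and, in the dense regime, by Kang and Missethan \cite{KM}. Kang and Missethan carried their results for the sparse regime over to several other minor-closed classes, and Gim\'enez, Mitsche, and Noy \cite{GMN} studied the maximum degree in classes with 2-connected excluded minors. For a general minor-closed class, however, there is no enumeration to start from, and even the exponential order of $|\cA(n)|/n!$ is poorly understood.

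This paper is about what determines $\gamma(\cA)$ and which values it can take. The study of the set
\begin{align*}
\Gamma:=\left\{\gamma(\cA)\mid \cA\text{ is a proper minor-closed class}\right\}
\end{align*}
was initiated by Bernardi, Noy, and Welsh \cite{BNW}. They discovered that its lower end has gaps, which are caused by a few unavoidable subclasses. Recall that a {\em fan} is a path together with one further vertex adjacent to all of its vertices.

\begin{thm}[\cite{BNW}]\label{thm:bnw1}
We have $\Gamma\cap[0,2]=\{0,1,\xi,2\}$, where $\xi\approx1.76$ is the reciprocal of the positive solution of $xe^x=1$. A minor-closed class $\cA$ satisfies $\gamma(\cA)>0$ if and only if it contains all paths, and $\gamma(\cA)>1$ if and only if it contains all caterpillars or all fans.
\end{thm}

They continued this classification up to approximately $2.25$. They also showed that $\Gamma$ is far from discrete. Here $\Ex(\cH)$ denotes the class of graphs with no minor in $\cH$.

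\begin{thm}[\cite{BNW}]\label{thm:bnw2}
If $\cH$ is a non-empty finite set of 2-connected graphs, none of which is a cycle, then $\gamma(\Ex(\cH))$ is the limit of a strictly increasing sequence in $\Gamma$.
\end{thm}

Bernardi, Noy, and Welsh asked whether $\Gamma$ also contains an infinite strictly {\em decreasing} sequence. The graph minor theorem \cite{RS20} does not directly exclude this, because classes with decreasing growth constants need not be nested. As they pointed out, the answer would be negative if minor-closed classes were well-quasi-ordered by inclusion, but this is a long-standing open problem (see e.g. \cite{KMT}).

The closest results that we know of concern an extremal parameter, the limiting density of a minor-closed class. Eppstein \cite{Epp} proved that the set of limiting densities is well-ordered and closed, and Kapadia and Norin \cite{KN} proved that each limiting density is attained by a subclass of bounded path-width. Kominatos, Mahmoud, and Thilikos \cite{KMT} determined the obstructions for densities below $3/2$.

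We prove that a characterisation as in Theorem~\ref{thm:bnw1} exists at every threshold (see Theorem~\ref{thm:finite}), and we use it to describe $\Gamma$ as an ordered set and as a topological space (see Theorems~\ref{thm:order} and~\ref{thm:type}).

\subsection{Main results}
Paths, caterpillars, and fans are all minors of graphs formed by repeating one finite piece along a line, where some vertices may be shared by all the pieces. The following definition captures this construction.

\begin{definition}\label{def:bead}
Let $a\geq0$. An {\em $a$-bead}, or simply a {\em bead}, is a graph $B$ together with
\begin{itemize}
\item an ordered list of $a$ distinct, pairwise non-adjacent vertices, the {\em hubs}, such that the remaining vertices induce a non-empty connected graph, the {\em body};
\item two vertices of the body, the {\em entry} and the {\em exit}, which may coincide.
\end{itemize}
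The {\em concatenation} $B_1\cdots B_q$ of $a$-beads arises from their disjoint union by identifying the $i$-th hubs for each $i\in[a]$ and adding an edge, called a {\em link}, from the exit of $B_j$ to the entry of $B_{j+1}$ for each $j<q$. It is again an $a$-bead, with the entry of $B_1$ and the exit of $B_q$. We write $B^q$ for the concatenation of $q$ copies of $B$. The {\em chain class} $\ch{B}$ consists of all minors of the graphs $B^q$, $q\in\N$, and we set $\gamma(B):=\gamma(\ch{B})$.
\end{definition}

The path-width of a graph in $\ch{B}$ is at most the number of vertices of $B$. In particular, chain classes are proper. Our first result says that finitely many of them decide whether a growth constant exceeds a given number.

\begin{thm}\label{thm:finite}
For every real $c\geq0$ there are finitely many beads $B_1,\ldots,B_r$ such that every proper minor-closed class $\cA$ satisfies
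\begin{align*}
\gamma(\cA)>c\quad\iff\quad \ch{B_i}\subseteq\cA\ \text{ for some } i\in[r].
\end{align*}
\end{thm}

Hence $\Gamma$ has a gap immediately above every real number. For example, there is an $\varepsilon>0$ such that no minor-closed class has its growth constant in $(\gamma(\cP),\gamma(\cP)+\varepsilon)$, although by Theorem~\ref{thm:bnw2} growth constants accumulate at $\gamma(\cP)$ from below. This answers the question of Bernardi, Noy, and Welsh. We show in addition that every limit of growth constants is itself a growth constant.

\begin{thm}\label{thm:order}
The set $\Gamma$ is well-ordered and is a closed subset of $\R$.
\end{thm}

A closed well-ordered set of reals is determined up to homeomorphism by its order type. By the graph minor theorem, each linear order on the isomorphism types of non-empty finite graphs that extends the minor relation is a well-order. The supremum $\theta$ of the order types of these linear orders is called the {\em maximal order type} of the minor relation (see \cite{dJP}).

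\begin{thm}\label{thm:type}
The order type of $\Gamma$ is $\theta$.
\end{thm}

Thus the growth constants reflect the whole complexity of the minor relation, which is known to be enormous \cite{FRS}. Indeed, the statement that $\Gamma$ is well-ordered implies the graph minor theorem (see Remark~\ref{rem:gmt}), so our use of that theorem cannot be avoided.

The three theorems above rest on the following structural result, in which nothing is assumed about the connectivity of the excluded minors.

\begin{thm}\label{thm:chains}
Every proper minor-closed class $\cA$ satisfies
\begin{align*}
\gamma(\cA)=\sup\left\{\gamma(B)\mid B\text{ is a bead with }\ch{B}\subseteq\cA\right\},
\end{align*}
where the supremum of the empty set is $0$.
\end{thm}

Its proof also shows how many vertices of large degree are needed to account for the growth of a class.

\begin{coro}\label{cor:degree}
Let $\cA$ be a proper minor-closed class with $\gamma(\cA)>0$ and let $\varepsilon>0$. There is a $D\in\N$ such that the graphs in $\cA$ which have path-width at most $D$ and at most $\log_2\gamma(\cA)$ vertices of degree larger than $D$ form a class with growth constant at least $\gamma(\cA)-\varepsilon$.
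\end{coro}

The bound $\log_2\gamma(\cA)$ is attained by the class of graphs that become a disjoint union of paths after deleting at most $a$ vertices, whose growth constant is $2^a$.

Finally, growth constants can be computed even when no generating function is available.

\begin{thm}\label{thm:algorithm}
\leavevmode
\begin{enumerate}
\item\label{alg:a} There is an algorithm which, given a non-empty finite set $\cH$ of graphs and a rational $\varepsilon>0$, computes $\gamma(\Ex(\cH))$ up to an error of at most $\varepsilon$.
\item\label{alg:b} For each fixed real $c\geq0$ there is a polynomial-time algorithm which, given $\cH$, decides whether $\gamma(\Ex(\cH))>c$.
\end{enumerate}
\end{thm}

\subsection{Outline of the paper}
Section~\ref{sec:prelim} fixes notation and states the known results that we use, and Section~\ref{sec:strategy} explains the ideas of the proofs. In Section~\ref{sec:beads} we establish the basic properties of beads. We find long chains in graphs with few automorphisms in Section~\ref{sec:aut}, and deduce an upper bound on $\gamma(\cA)$ in Section~\ref{sec:upper}. The main results are proved in Sections~\ref{sec:proofs} and~\ref{sec:set}. We close with open questions in Section~\ref{sec:discussion}.

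\section{Preliminaries}\label{sec:prelim}

\subsection{Notations for graphs}
Graphs are finite and simple, and classes of graphs are closed under isomorphism. We use \eqref{eq:gamma} for all classes, whether minor-closed or not. We write $v(G)$, $e(G)$, and $\aut(G)$ for the numbers of vertices, edges, and automorphisms of $G$. A set of vertices is {\em connected} if it induces a non-empty connected graph, and two disjoint sets are {\em adjacent} if an edge joins them. Asymptotic notation refers to $n\to\infty$, possibly along a subsequence.

\begin{definition}
A {\em model} of a graph $H$ in a graph $G$ assigns pairwise disjoint connected subsets of $V(G)$, the {\em branch sets}, to the vertices of $H$ in such a way that adjacent vertices receive adjacent sets. If a model exists, then $H$ is a {\em minor} of $G$, written $H\preceq G$.
\end{definition}

\subsection{Well-quasi-orders}
A reflexive and transitive relation $\leq$ is a {\em well-quasi-order} if for every infinite sequence $x_1,x_2,\ldots$ there are $i<j$ with $x_i\leq x_j$. In that case every infinite sequence has an infinite non-decreasing subsequence, and every set $X$ has a finite subset $X_0$ such that each element of $X$ lies above an element of $X_0$.

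\begin{thm}[\cite{RS13,RS20}]\label{thm:gmt}
The minor relation is a well-quasi-order. In particular, every minor-closed class equals $\Ex(\cH)$ for a finite set $\cH$. Membership in a fixed minor-closed class can be decided in polynomial time.
\end{thm}

\subsection{Sparsity and separators}
Every proper minor-closed class omits some complete graph $K_t$, so the following results apply to it.

\begin{thm}\label{thm:sparse}
Let $\cA$ be a minor-closed class with $K_t\notin\cA$.
\begin{enumerate}
\item\label{sparse:edges} \textup{(\cite{Mader})} There is a $d\in\N$ such that $e(G)\leq d\,v(G)$ for all $G\in\cA$.
\item\label{sparse:sep} \textup{(\cite{AST})} The vertex set of each $G\in\cA(n)$ can be partitioned into sets $X,Y,S$ such that no edge joins $X$ and $Y$, $|X|,|Y|\leq2n/3$, and $|S|\leq t^{3/2}\sqrt n$.
\item\label{sparse:types} \textup{(\cite{AFS}, see also \cite{BBK})} There is a $C\geq1$ such that for all $n$ the graphs in $\cA(n)$ have at most $C^n$ isomorphism types.
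\end{enumerate}
\end{thm}

By \ref{sparse:edges}, each non-empty graph in $\cA$ has a vertex of degree at most $2d$. Deleting such vertices one by one shows that each $G\in\cA$ has at most $4^dv(G)+1$ cliques, the empty one included, and that these have at most $2d+1$ vertices. We also need a standard consequence of \ref{sparse:sep}, which goes back to Lipton and Tarjan \cite{LT}.

\begin{lem}\label{lem:fragment}
For every proper minor-closed class $\cA$ there is a $\kappa>0$ with the following property. For all $K\in\N$ and $G\in\cA(n)$ there is a set $S$ of at most $\kappa n/\sqrt K$ vertices, including all vertices of degree larger than $K$, such that each component of $G-S$ has at most $K$ vertices.
\end{lem}

\begin{proof}
As long as some component has $m>K$ vertices, delete from it the separator given by Theorem~\ref{thm:sparse}\ref{sparse:sep} and charge $t^{3/2}/\sqrt m$ to each of its $m$ vertices. The values of $m$ at which a fixed vertex is charged exceed $K$ and shrink by a factor of at least $3/2$ each time. Hence its total charge is at most $6t^{3/2}/\sqrt K$. Finally, delete the at most $2dn/K$ vertices whose degree in $G$ exceeds $K$.
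\end{proof}

\subsection{Classes with 2-connected excluded minors}
The next lemma is needed only for Theorem~\ref{thm:type} and Remark~\ref{rem:gmt}. It is deduced in \cite{BNW} from the appearance theorem of McDiarmid, Steger, and Welsh \cite{MSW}.

\begin{lem}[\cite{BNW}]\label{lem:strict}
Let $\cH$ be a non-empty finite set of 2-connected graphs and let $H\in\Ex(\cH)$ be 2-connected. Then $\gamma(\Ex(\cH\cup\{H\}))<\gamma(\Ex(\cH))$.
\end{lem}

\section{Proof strategy}\label{sec:strategy}
A minor-closed class is an infinite object, whereas a bead is a finite one to which the graph minor theorem can be applied. The main task is therefore to prove Theorem~\ref{thm:chains}. The idea of witnessing a parameter of a class by repeating a finite graph was used for densities in \cite{Epp,KN}. For a density it is enough to repeat one dense piece. For a growth constant we must be able to repeat exponentially many pieces, in any order.

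\subsection{From a class to its chains}
Call a bead $B$ {\em repeatable} in $\cA$ if $\ch{B}\subseteq\cA$. If the excluded minors of $\cA$ are 2-connected, then every connected graph in $\cA$ is a repeatable $0$-bead, and joining graphs by bridges is the method of \cite{MSW}. In general we may not add any edge, and chains have to be found as minors of large members of $\cA$.

We cut a typical member into bounded pieces by deleting few vertices. It is easy to find many copies of a frequent piece that overlap only in common hubs. This is of no use on its own: $q$ pieces that are not linked carry no order, which costs a factor $q!$ in the count. We obtain the links from the fact that, if $\gamma(\cA)>0$, we may restrict attention to graphs with at most exponentially many automorphisms. Deleting $o(n)$ vertices from such a graph leaves only $o(n)$ components (see Lemma~\ref{lem:components}). This allows us to join short chains to longer ones again and again, so every frequent piece is repeatable (see Lemma~\ref{lem:patch}). Since reassembling a graph from its pieces is cheap, repeatable beads are as numerous, on the exponential scale, as the graphs in $\cA$ (see Theorem~\ref{thm:many}).

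A repeatable bead meets the rest of a chain in boundedly many vertices. Therefore a constant fraction of the repeatable beads of a given size can be exchanged for one another without creating an excluded minor (see Lemma~\ref{lem:profile}). Their concatenation is the bead required in Theorem~\ref{thm:chains}.

\subsection{Limits and order type}
To show that $\Gamma$ is closed, we take the union of an increasing sequence of chain classes. Growth constants can jump in increasing unions, as every minor-closed class is an increasing union of finite ones. For chain classes we rule out a jump by splitting hubs into boundedly many vertices (see Lemma~\ref{lem:split}). For the order type, we encode graphs by classes in one direction and beads by graphs in the other.

\section{Beads and chain classes}\label{sec:beads}

\subsection{Rooted minors}
The {\em roots} $r_1,\ldots,r_{a+2}$ of an $a$-bead are its hubs, its entry, and its exit, in this order. For $a$-beads $W$ and $B$ we write $W\sqsubseteq B$ if there is a model of $W$ in $B$ in which the branch set of each root of $W$ contains the corresponding root of $B$. This relation is reflexive and transitive. Uniting the branch sets of corresponding hubs shows that
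\begin{align}\label{eq:mono}
W_j\sqsubseteq B_j\ \text{ for all } j\in[q]\quad\implies\quad W_1\cdots W_q\sqsubseteq B_1\cdots B_q.
\end{align}
In particular, $W\sqsubseteq B$ implies $\ch{W}\subseteq\ch{B}$. Contracting the bodies before $B_j$ onto its entry and those after $B_j$ onto its exit gives
\begin{align}\label{eq:factor}
B_j\sqsubseteq B_1\cdots B_q\quad\text{for all } j\in[q].
\end{align}
Moreover, $\ch{B^q}=\ch{B}$ for all $q$.

A hub is {\em idle} if it has no neighbour. Adding or deleting an idle hub does not change $\ch{B}$, since $B^q$ together with an isolated vertex is a minor of $B^{q+1}$. Let $F_a$ be the $a$-bead whose body is a single vertex adjacent to all hubs. The class $\ch{F_a}$ contains every graph formed by a path on $[n]$ and any set of edges between $[n]$ and $a$ further vertices. By contracting the body of $B$ we see that
\begin{align}\label{eq:hubs}
B\text{ has at least $a$ non-idle hubs}\quad\implies\quad\ch{F_a}\subseteq\ch{B}\ \text{ and }\ \gamma(B)\geq2^a.
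\end{align}

\subsection{Counting concatenations}
By an {\em $a$-bead on $[k]$} we mean one whose body has vertex set $[k]$ and whose hubs are $k+1,\ldots,k+a$. For a set $\cW$ of such beads, let $\cW^*$ be the class of graphs isomorphic to a concatenation of members of $\cW$, with repetitions allowed.

\begin{lem}\label{lem:count}
Every non-empty set $\cW$ of $a$-beads on $[k]$ satisfies
\begin{align*}
\gamma(\cW^*)^k\geq\frac{|\cW|}{ek^2\,k!}.
\end{align*}
In particular, for each $a$-bead $B$ at most $ek^2\,k!\,\gamma(B)^k$ of the $a$-beads $W$ on $[k]$ satisfy $W\sqsubseteq B$.
\end{lem}

\begin{proof}
Choose $W_1,\ldots,W_q\in\cW$ and an ordered partition of $[qk]$ into $q$ sets of size $k$. Form $W_1\cdots W_q$, label the $j$-th body with the $j$-th set in the order-preserving way, and label the hubs $qk+1,\ldots,qk+a$. All choices can be read off from the resulting graph once we know its links, its entry, and its exit. The $q-1$ links are among the at most $qk^2$ edges that avoid the hubs, and $\binom{qk^2}{q-1}\leq(qk^2)^q/q!\leq(ek^2)^q$. Hence
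\begin{align*}
|\cW^*(qk+a)|\geq\frac{(qk)!}{(qk)^2}\left(\frac{|\cW|}{ek^2\,k!}\right)^q,
\end{align*}
and the first assertion follows as $q\to\infty$. If $W\sqsubseteq B$ for all $W\in\cW$, then $\cW^*\subseteq\ch{B}$ by \eqref{eq:mono}, which gives the second.
\end{proof}

\subsection{Exchanging beads}
The following notion is a version of the folio of Robertson and Seymour \cite{RS13}.

\begin{definition}
Let $h\in\N$ and let $W$ be an $a$-bead. Consider pairs $(J,f)$, where $J$ is a graph with $V(J)\subseteq[h+a+2]$ and $f\colon[a+2]\to V(J)\cup\{0\}$. The {\em $h$-profile} of $W$ is the set of those pairs for which $W$ contains a model of $J$ such that $r_i$ lies in the branch set of $f(i)$ if $f(i)\neq0$, and in no branch set if $f(i)=0$.
\end{definition}

The number of $h$-profiles of $a$-beads is at most the number $N(a,h)$ of all sets of such pairs, which is finite and computable.

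\begin{lem}\label{lem:profile}
Let $W$ and $W'$ be $a$-beads with the same $h$-profile. If one factor $W$ of a concatenation is replaced by $W'$, then the set of minors with at most $h$ vertices does not change.
\end{lem}

\begin{proof}
Take a model of a graph $H$ with $v(H)\leq h$ in the concatenation. Intersect each branch set with $V(W)$ and split the intersection into its components. Only the roots of $W$ have neighbours outside $W$, so each resulting set contains a root or is an entire branch set. Hence there are at most $h+a+2$ of these sets. Let $J$ record which of them are adjacent, and let $f$ record which of them contain the roots. Then $(J,f)$ lies in the profile of $W$, and so in that of $W'$. Replace the sets by the corresponding branch sets in $W'$. All adjacencies among them are retained, and so are the adjacencies to vertices outside the factor, since these pass through the roots. We thus obtain a model of $H$ in the new concatenation. The converse holds by symmetry.
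\end{proof}

\subsection{Well-quasi-ordering beads}
For $a\geq0$ and $t\geq2$, let $\cB(a,t)$ be the set of $a$-beads $B$ with $K_t\notin\ch{B}$. We first show that a single such set generates all chain classes of bounded growth.

\begin{lem}\label{lem:large}
For every $c\geq0$ there are integers $a,t$ and beads $F,L$ with $\gamma(F),\gamma(L)>c$ such that every chain class contains $\ch{F}$, or contains $\ch{L}$, or equals $\ch{B}$ for some $B\in\cB(a,t)$.
\end{lem}

\begin{proof}
Choose $a$ with $2^{a+1}>c$ and set $F:=F_{a+1}$. Let $L_k$ be the $0$-bead $K_k$ whose entry and exit coincide. Each of the at least $2^{\binom{k-1}{2}}$ connected graphs on $[k]$, with entry and exit $1$, is a bead $W\sqsubseteq L_k$. By Lemma~\ref{lem:count} we can therefore fix $k$ with $\gamma(L_k)>c$. Set $L:=L_k$ and $t:=k+a+1$.

Let $B$ be a bead with $\ch{F}\not\subseteq\ch{B}$. By \eqref{eq:hubs} it has at most $a$ non-idle hubs, so we may assume that it is an $a$-bead. If $B\notin\cB(a,t)$, then $K_t\preceq B^q$ for some $q$, and the body of $B^q$ contains a model of $K_{k+1}$. As the body is connected, we may enlarge the branch sets until they cover it. Merging two suitable branch sets gives a model of $K_k$ in which the entry and the exit lie in the same branch set. Hence $\ch{L}\subseteq\ch{B^q}=\ch{B}$.
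\end{proof}

Next we replace the roots by cliques of different sizes.

\begin{lem}\label{lem:encode}
There is a map $\varphi$ from $\cB(a,t)$ to graphs such that $\varphi(W)\preceq\varphi(B)$ implies $W\sqsubseteq B$. In particular, $\sqsubseteq$ is a well-quasi-order on $\cB(a,t)$.
\end{lem}

\begin{proof}
For each $i\in[a+2]$, add $t+i-1$ new vertices that form a clique together with the $i$-th root. This defines $\varphi$. Denote the roots and the added cliques by $r_i$ and $J_i$ in $\varphi(W)$, and by $r_i'$ and $J_i'$ in $\varphi(B)$. Fix a model of $\varphi(W)$ in $\varphi(B)$.

Since $J_i$ is 2-connected, the branch sets of its vertices intersect some block of $\varphi(B)$ in a model of $J_i$. As $B$ has no $K_t$-minor, this block is $J_j'$ for some $j\geq i$. We claim that $j=i$, and argue by downward induction on $i$. If $j>i$, then by induction all vertices of $J_j'$ lie in branch sets of vertices of $J_j$. This is impossible, because $J_i$ and $J_j$ share at most one vertex.

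Thus the branch set of each vertex of $J_i$ contains exactly one vertex of $J_i'$. If that vertex is not $r_i'$, then the branch set is a singleton and is adjacent only to branch sets of vertices of $J_i$. Consequently the branch set of $r_i$ contains $r_i'$, unless $J_i$ is a component of $\varphi(W)$. In the latter case we achieve the same by permuting the branch sets of $J_i$. Now the new vertices of $\varphi(B)$ are exactly the branch sets of the new vertices of $\varphi(W)$, and the remaining branch sets show that $W\sqsubseteq B$. The last assertion follows from Theorem~\ref{thm:gmt}.
\end{proof}

\section{Graphs with few automorphisms}\label{sec:aut}
In this section we fix a proper minor-closed class $\cA$, the constant $d$ from Theorem~\ref{thm:sparse}\ref{sparse:edges}, and a number $M\geq1$. We consider the class
\begin{align}\label{eq:T}
\cT:=\left\{G\in\cA\mid\aut(G)\leq M^{v(G)}\right\}.
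\end{align}

\subsection{Components after deleting few vertices}
If deleting few vertices leaves many components, then many of these are attached in the same way and can be permuted. Twins play a related role in \cite{NSTW}, and the reduction to cliques below is a standard way of counting neighbourhoods in sparse graphs.

\begin{lem}\label{lem:components}
For every $\eta>0$ there is a $\delta>0$ such that the following holds for all large $n$. If $G\in\cT(n)$ and $|S|\leq\delta n$, then $G-S$ has at most $\eta n$ components.
\end{lem}

\begin{proof}
Let $\delta\leq\eta/(6d)$ and suppose that $G-S$ has more than $\eta n$ components. At least $\eta n/2$ of them have at most $2/\eta$ vertices. We examine these one by one and build a graph $J$ on $S$, starting without edges. If the current component has two neighbours in $S$ that are not yet adjacent in $J$, then we join them in $J$ and discard the component. The final graph $J$ is a minor of $G$, so at most $d\delta n$ components are discarded. There remain $q\geq\eta n/3$ components, and the neighbourhood of each is a clique of $J$.

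Call two remaining components {\em twins} if some isomorphism between them preserves the adjacency to every vertex of $S$. There are at most $4^d\delta n+1$ possible neighbourhoods, each of size at most $2d+1$. Hence the number $m$ of twin classes is at most $C'(4^d\delta n+1)$, where $C'$ depends only on $\eta$ and $d$. Let $q_1,\ldots,q_m$ be the sizes of the classes. Permuting twins yields automorphisms, so
\begin{align*}
\aut(G)\geq\prod_{i=1}^m q_i!\geq\frac{q!}{m^q}\geq\left(\frac{q}{em}\right)^q.
\end{align*}
If $\delta$ is small enough and $n$ is large, then $q/(em)\geq(2M)^{3/\eta}$. This gives $\aut(G)\geq(2M)^n$, a contradiction.
\end{proof}

\subsection{Strings}
We now arrange prescribed vertex sets along a path. The inductive step is the familiar argument that two longest paths of a connected graph meet.

\begin{definition}
Let $\cQ$ be a family of pairwise disjoint connected sets in a graph. A {\em $q$-string} is a sequence $X_1,\ldots,X_q$ of pairwise disjoint connected sets such that each $X_i$ contains a member of $\cQ$, and $X_i$ is adjacent to $X_{i+1}$ for all $i<q$.
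\end{definition}

\begin{lem}\label{lem:strings}
For each $n$ in an infinite subset of $\N$, let $G\in\cT(n)$, let $Z$ be a set of $o(n)$ vertices, and let $\cQ$ be a family of $\Omega(n)$ pairwise disjoint connected sets in $G-Z$. Then for each fixed $q$ the graph $G-Z$ contains $\Omega(n)$ vertex-disjoint $q$-strings.
\end{lem}

\begin{proof}
For $q=1$ we take the members of $\cQ$. Suppose that for some $\alpha>0$ and all large $n$ there are at least $\alpha n$ disjoint $q$-strings. Let $\delta\leq\alpha/4$ be given by Lemma~\ref{lem:components} for $\eta=\alpha/4$. By Lemma~\ref{lem:fragment} there are a constant $K$ and, for large $n$, a set $S\supseteq Z$ with $|S|\leq\delta n$ such that all components of $G-S$ have at most $K$ vertices. At most $\alpha n/4$ of the strings meet $S$. Each of the others lies in a component of $G-S$, and at most $\alpha n/4$ of them are alone in their component. Hence at least $\alpha n/(2K)$ components contain two strings.

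Consider such a component, with strings $X_1,\ldots,X_q$ and $X_1',\ldots,X_q'$. Take a shortest path in the component between $\bigcup_iX_i$ and $\bigcup_jX_j'$, say from $X_i$ to $X_j'$, and add its inner vertices to $X_i$. After reversing the strings if necessary, we have $i,j\geq(q+1)/2$. Then $X_1,\ldots,X_i,X_j',\ldots,X_1'$ is a string with at least $q+1$ terms. So each of these components contains a $(q+1)$-string.
\end{proof}

\subsection{From frequent pieces to chains}
A component of $G-S$, together with the edges that attach it to $S$, is described by the following object.

\begin{definition}\label{def:patch}
A {\em $(k,b)$-patch} is a graph $P$ on $[k+b]$ in which the {\em interior} $[k]$ is connected and the $b$ other vertices, the {\em boundary}, are pairwise non-adjacent and each have a neighbour in the interior. Declaring some boundary vertices to be hubs (in increasing order) and choosing an entry and an exit among the other vertices turns $P$ into a bead. We call $P$ {\em good} if one of these beads is repeatable in $\cA$, and {\em bad} otherwise.

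A {\em copy} of $P$ in $G$ is an injective map $V(P)\to V(G)$ that sends edges to edges. A family of copies is {\em separated} if the image of the interior under each copy is disjoint from the images of all other copies.
\end{definition}

\begin{lem}\label{lem:patch}
Let $P$ be a bad patch. Then the largest size of a separated family of copies of $P$ in a graph from $\cT(n)$ is $o(n)$.
\end{lem}

\begin{proof}
Let $P$ be a $(k,b)$-patch and suppose that, for infinitely many $n$, some $G\in\cT(n)$ contains a separated family of $\Omega(n)$ copies of $P$. We show that $P$ is good.

First we make the copies disjoint outside a small set. We treat the boundary vertices $u$ of $P$ one after another. If $u$ has $o(n)$ different images under the current copies, we call it {\em heavy}. Otherwise we call it {\em light}, pass to a subsequence of $n$ along which it has $\Omega(n)$ different images, and keep one copy for each image. In the end $\Omega(n)$ copies remain, and the set $Z$ of all images of heavy vertices has size $o(n)$. We discard the at most $b|Z|$ copies that map a light vertex into $Z$. For each remaining copy, let $Q$ be the image of the interior and the light vertices. This set is connected, avoids $Z$, and meets at most $b^2$ of the other such sets. Choosing greedily, we retain $\Omega(n)$ copies whose sets $Q$ are pairwise disjoint. Let $\cQ$ be the family of these sets.

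Let $q$ be arbitrary. By Lemma~\ref{lem:strings}, for some $n$ the graph $G-Z$ contains a $q$-string $X_1,\ldots,X_q$. Pick $Q_i\in\cQ$ with $Q_i\subseteq X_i$ and contract each component of $G[X_i\setminus Q_i]$ onto a neighbour in $Q_i$. For each $i<q$ there is now an edge from a vertex $y_i\in Q_i$ to a vertex $x_{i+1}\in Q_{i+1}$. Choose $x_1\in Q_1$ and $y_q\in Q_q$ arbitrarily.

Next we select a set $I\subseteq[q]$ on which the copies behave alike. We start with at least $q/(k+b)^2$ indices $i$ for which $(x_i,y_i)$ is the image of the same pair $(x,y)$ of vertices of $P$. Then we treat the heavy vertices $u$ in turn. Among any $m$ copies, there are at least $\sqrt m$ that agree on $u$ or at least $\sqrt m$ that map $u$ to pairwise different vertices, and we keep only these. Let $H$ be the set of heavy vertices for which we took the first alternative. As copies are injective, no kept copy maps a vertex outside $H$ to the common image of $H$. Apart from that image, each kept copy meets at most $b^2$ others. A second greedy choice therefore leaves a set $I$ of indices whose copies agree on $H$ and are otherwise pairwise disjoint, that is, a sunflower in the sense of \cite{ER}. Moreover, $|I|\to\infty$ as $q\to\infty$.

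If $i<i'$ are consecutive elements of $I$ with $i'>i+1$, then $Q_{i+1}\cup\cdots\cup Q_{i'-1}$ is connected and adjacent to both $y_i$ and $x_{i'}$. It avoids $Z$, and hence all copies indexed by $I$. We contract it onto $y_i$. This shows that $B^{|I|}\preceq G$, where $B$ is the bead obtained from $P$ with hubs $H$, entry $x$, and exit $y$. There are only finitely many choices of $(H,x,y)$, so one bead $B$ occurs for infinitely many $q$. This bead is repeatable.
\end{proof}

\section{The number of repeatable beads}\label{sec:upper}
Let $\cA$ be a proper minor-closed class and let $d$ be as in Theorem~\ref{thm:sparse}\ref{sparse:edges}. The graph $F_a^q$ has $q+a$ vertices and at least $aq$ edges. By \eqref{eq:hubs}, a repeatable bead therefore has at most $d$ non-idle hubs. We denote by $\cR(k)$ the set of $d$-beads on $[k]$ that are repeatable in $\cA$. To compare $\cA$ with $\cR$, we describe a graph by its pieces. Separators were used in a similar way to count graphs in \cite{BBK,DN}.

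\begin{thm}\label{thm:many}
We have $\gamma(\cA)\leq\limsup_{k\to\infty}\left(|\cR(k)|/k!\right)^{1/k}$.
\end{thm}

\begin{proof}
We may assume $\gamma(\cA)>0$. Let $C$ be as in Theorem~\ref{thm:sparse}\ref{sparse:types}, choose $M\geq1$ with $C/M<\gamma(\cA)$, and define $\cT$ by \eqref{eq:T}. A graph $G$ with $n$ vertices has $n!/\aut(G)$ labellings. Hence $|\cA(n)\setminus\cT(n)|\leq(C/M)^nn!$, and so $\gamma(\cT)=\gamma(\cA)$.

Let $\beta$ be any number larger than the limit superior in the statement, and choose $C_1$ with $|\cR(k)|\leq C_1\beta^kk!$ for all $k$. We have to show $\gamma(\cT)\leq\beta$.

A good $(k,b)$-patch becomes a repeatable bead with some number $a\leq\min\{b,d\}$ of hubs. Relabelling in the order-preserving way and adding $d-a$ idle hubs gives a member of $\cR(k+b-a)$. This member and the set of boundary vertices chosen as hubs determine the patch. With $D:=\max\{C_1,2+2\beta,3\}$, the number of good $(k,b)$-patches is thus at most
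\begin{align}\label{eq:good}
2^bC_1\beta^k(1+\beta)^b(k+b)!\leq k!\,\beta^k\big(D(k+b)\big)^{b+1}.
\end{align}

Fix $\eta\in(0,1/2)$, let $\delta\leq\eta$ be as in Lemma~\ref{lem:components}, and choose $K$ with $\kappa/\sqrt K\leq\delta$. Let $n$ be large. For each $G\in\cT(n)$ we fix a set $S$ as in Lemma~\ref{lem:fragment}. Then $s:=|S|\leq\kappa n/\sqrt K\leq\eta n$, and $G-S$ has $p\leq\eta n$ components. The {\em skeleton} of $G$ is obtained by contracting each of these components to a single vertex and marking these $p$ vertices. It is a marked graph from $\cA$ with at most $2\eta n$ vertices. We fix one representative, with an ordered vertex set, of each isomorphism type of skeletons. Then $G$ is determined by the following data.
\begin{enumerate}[label=(\roman*)]
\item The representative of its skeleton, for which there are at most $n(2C)^{2\eta n}$ choices. Let $b_1,\ldots,b_p$ be the degrees of the marked vertices.
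\item The orders $k_1,\ldots,k_p$ of the corresponding components. They sum to $n-s$, so there are at most $\binom np\leq(e/\eta)^{\eta n}$ choices.
\item The label of each unmarked vertex and the set of labels of each component, for which there are $n!/\prod_ik_i!$ choices.
\item For each $i\in[p]$, the $(k_i,b_i)$-patch formed by the $i$-th component and the edges joining it to $S$. Here the interior is numbered in the order of the labels, and the boundary in the order of the skeleton.
\end{enumerate}
Since $k_i\leq K$ and $b_i\leq K^2$, only boundedly many different patches occur in (iv). The components with a given patch yield a separated family of its copies. By Lemma~\ref{lem:patch}, only $o(n)$ components have a bad patch, uniformly in $G$. Their indices and patches can be chosen in $e^{o(n)}$ ways, and the product of the right-hand sides of \eqref{eq:good} over these indices is at least $e^{-o(n)}$. So the number of choices in (iv) is at most
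\begin{align*}
e^{o(n)}\,\beta^{n-s}\,e^{\Sigma}\prod_{i=1}^pk_i!,\qquad\text{where}\quad\Sigma:=\sum_{i=1}^p(b_i+1)\log\big(D(k_i+b_i)\big).
\end{align*}

To estimate $\Sigma$, we write $b_i+1\leq(d+1)+\max\{b_i-d,0\}$. We have $\sum_i(k_i+b_i)\leq(d+1)n$, so Jensen's inequality gives
\begin{align*}
\sum_{i=1}^p\log\big(D(k_i+b_i)\big)\leq p\log\frac{D(d+1)n}{p}\leq\eta n\log\frac{D(d+1)}{\eta}.
\end{align*}
Applying Theorem~\ref{thm:sparse}\ref{sparse:edges} to the subgraph of the skeleton induced by $S$ and the marked vertices with $b_i>d$ yields $\sum_i\max\{b_i-d,0\}\leq ds$. Therefore $\Sigma\leq\sigma n$, where
\begin{align*}
\sigma:=(d+1)\,\eta\log\frac{D(d+1)}{\eta}+\frac{d\kappa\log(2DK^2)}{\sqrt K}.
\end{align*}
Multiplying the bounds for (i)--(iv), we obtain
\begin{align*}
\gamma(\cT)\leq(2C)^{2\eta}\,(e/\eta)^{\eta}\,\max\{1,1/\beta\}^{\eta}\,e^{\sigma}\beta.
\end{align*}
As $\eta\to0$ we have $K\to\infty$ and $\sigma\to0$, so the right-hand side tends to $\beta$.
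\end{proof}

\section{Proofs of Theorems \ref{thm:finite}, \ref{thm:chains}, and \ref{thm:algorithm} and Corollary \ref{cor:degree}}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:chains}}\label{sub:chains}
The supremum is clearly at most $\gamma(\cA)$, so we may assume $\gamma(\cA)>0$. Let $0<\varepsilon<\gamma(\cA)$. By Theorem~\ref{thm:gmt} we have $\cA=\Ex(\cH)$, where all graphs in $\cH$ have at most $h$ vertices for some $h$. Let $d$ and $\cR(k)$ be as in Section~\ref{sec:upper}, and let $\cW\subseteq\cR(k)$ be a largest set of beads with a common $h$-profile. Then $|\cW|\geq|\cR(k)|/N(d,h)$. By Lemma~\ref{lem:count} and Theorem~\ref{thm:many} we can choose $k$ such that
\begin{align}\label{eq:lower}
\gamma(\cW^*)\geq\left(\frac{|\cW|}{ek^2\,k!}\right)^{1/k}\geq\gamma(\cA)-\varepsilon.
\end{align}
Fix $W\in\cW$. By Lemma~\ref{lem:profile}, any concatenation of $q$ members of $\cW$ has the same minors on at most $h$ vertices as $W^q\in\cA$. Hence $\cW^*\subseteq\cA$. Let $B$ be the concatenation of all members of $\cW$ in some order. Each $B^q$ lies in $\cW^*$, and \eqref{eq:mono} and \eqref{eq:factor} give
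\begin{align*}
\cW^*\subseteq\ch{B}\subseteq\cA.
\end{align*}
Thus $B$ is repeatable and $\gamma(B)\geq\gamma(\cA)-\varepsilon$. \qed

\subsection{Proof of Corollary \ref{cor:degree}}
We may assume $\varepsilon<\gamma(\cA)$. Take $k$, $\cW$, and $B$ as in Section~\ref{sub:chains}. The graphs in $\cW^*$ have path-width at most $k+d$, and all their vertices other than the hubs have degree at most $k+d+1$. A hub that is idle in $B$ is isolated in all these graphs. By \eqref{eq:hubs}, at most $\log_2\gamma(B)\leq\log_2\gamma(\cA)$ hubs of $B$ are not idle. So the assertion follows from \eqref{eq:lower} with $D:=k+d+1$. \qed

\subsection{Proof of Theorem \ref{thm:finite}}
Let $a,t,F,L$ be given by Lemma~\ref{lem:large}, and let $X$ be the set of all $B\in\cB(a,t)$ with $\gamma(B)>c$. By Lemma~\ref{lem:encode} there is a finite set $X_0\subseteq X$ such that for each $B\in X$ some $W\in X_0$ satisfies $W\sqsubseteq B$. Let $B_1,\ldots,B_r$ be the beads in $X_0\cup\{F,L\}$. If $\cA$ contains some $\ch{B_i}$, then $\gamma(\cA)\geq\gamma(B_i)>c$. Conversely, if $\gamma(\cA)>c$, then by Theorem~\ref{thm:chains} the class $\cA$ contains a chain class with growth constant larger than $c$. By Lemma~\ref{lem:large} and the choice of $X_0$, this chain class contains some $\ch{B_i}$. \qed

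\subsection{Proof of Theorem \ref{thm:algorithm}}
For \ref{alg:b}, take $B_1,\ldots,B_r$ from Theorem~\ref{thm:finite}. We have $\ch{B_i}\subseteq\Ex(\cH)$ if and only if no graph in $\cH$ belongs to $\ch{B_i}$. By Theorem~\ref{thm:gmt} this can be tested in polynomial time.

For \ref{alg:a}, let $\cA:=\Ex(\cH)$ and let $h$ be the largest order of a graph in $\cH$, so that $K_h\notin\cA$. If some graph in $\cH$ is a disjoint union of paths, then $\cA$ contains no chain class and $\gamma(\cA)=0$. Otherwise $\cA$ contains all paths and $\gamma(\cA)\geq1$. In this case we enumerate lower bounds with supremum $\gamma(\cA)$ and upper bounds with infimum $\gamma(\cA)$, and stop as soon as a lower and an upper bound are found to differ by less than $\varepsilon$.

We begin with the lower bounds. It is decidable whether an $a$-bead $B$ is repeatable. Indeed, with $N:=N(a,h)$, two of the beads $B,B^2,\ldots,B^{N+1}$ have the same $h$-profile. By Lemma~\ref{lem:profile}, each $B^q$ with $q>N$ therefore has the same minors on at most $h$ vertices as a smaller power of $B$, and it suffices to test $q\leq N$. We go through all $a$, $k$, and non-empty sets $\cW$ of $a$-beads on $[k]$. Whenever the concatenation of all members of $\cW$ is repeatable, we output $(|\cW|/(ek^2k!))^{1/k}$. These numbers are at most $\gamma(\cA)$ by \eqref{eq:factor} and Lemma~\ref{lem:count}, and their supremum is $\gamma(\cA)$ by Section~\ref{sub:chains}.

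For the upper bounds, let $g_n:=|\cA(n)|/n!$ and $s_n:=h^{3/2}\sqrt n$. Given a rational $\beta\geq1$, we can compute a $K_0$ such that for all $n\geq K_0$
\begin{align}\label{eq:K0}
s_n<n/3\qquad\text{and}\qquad(2+2s_n)\log n+(1+\log\beta)s_n\leq n^{2/3}/10.
\end{align}
Suppose that $K\geq K_0$ and $g_k\leq\beta^k$ for all $k$ with $K\leq k\leq3K$, which is a finite check. With $\lambda:=\log\beta+K^{-1/3}$, we claim that
\begin{align}\label{eq:ind}
g_n\leq\exp\big(\lambda n-n^{2/3}\big)\quad\text{for all } n\geq K.
\end{align}
This is clear for $n\leq3K$, so let $n>3K$. A graph $G\in\cA(n)$ is determined by a partition $X,Y,S$ as in Theorem~\ref{thm:sparse}\ref{sparse:sep} and the graphs $G[X\cup S]$ and $G[Y\cup S]$. Their orders $n_1,n_2$ satisfy $n/3\leq n_i<n$ and $n_1+n_2=n+s$, where $s:=|S|\leq s_n$. For given $n_1,n_2$ the number of such graphs $G$ is at most
\begin{align*}
\frac{n!}{(n_1-s)!\,s!\,(n_2-s)!}\,n_1!\,n_2!\,g_{n_1}g_{n_2}\leq n!\,n^{2s_n}g_{n_1}g_{n_2}.
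\end{align*}
There are at most $n^2$ pairs $(n_1,n_2)$, and $n_1^{2/3}+n_2^{2/3}\geq(n/3)^{2/3}+(n/2)^{2/3}\geq1.1\,n^{2/3}$. By induction we get
\begin{align*}
g_n\leq n^{2+2s_n}\exp\big(\lambda(n+s_n)-1.1\,n^{2/3}\big),
\end{align*}
which together with \eqref{eq:K0} proves \eqref{eq:ind}. Hence $\gamma(\cA)\leq\beta\exp(K^{-1/3})$, and we output this number. For each rational $\beta>\gamma(\cA)$ all large $K$ pass the check, so the infimum of these outputs is $\gamma(\cA)$. \qed

\section{The set of growth constants: Proofs of Theorems \ref{thm:order} and \ref{thm:type}}\label{sec:set}
A model of a bead $W$ in a bead $B$ need not respect the roots. For instance, the branch sets of the hubs of $W$ may separate the entry of $B$ from its exit. The next lemma repairs such a model while losing almost no information about $W$.

\begin{lem}\label{lem:split}
Let $B$ be an $a$-bead. The number of $b$-beads $W$ on $[k]$ for which the graph $W^{a+1}$ is a minor of the graph $B$ is at most
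\begin{align*}
k^2(b+1)^{a+b+2}\sum_{l=k}^{k+b+2}e\,l^2\,l!\,\gamma(B)^l.
\end{align*}
\end{lem}

\begin{proof}
Let $W$ be such a bead. In a model of $W^{a+1}$ in $B$, the branch sets of one of the $a+1$ bodies avoid all hubs of $B$. So there is a model of $W$ in $B$ in which the branch sets $X_1,\ldots,X_k$ of the body vertices lie in the body of $B$. Let $Y_1,\ldots,Y_b$ be the branch sets of the hubs of $W$. For each edge of $W$ between a vertex $v\in[k]$ and the $j$-th hub, we fix an edge of $B$ between $X_v$ and $Y_j$ and call its end in $Y_j$ a {\em contact}.

Delete the hubs of $B$ from $B[Y_j]$. The components that contain a contact are the {\em connectors} of colour $j$. A hub of $B$ receives colour $j$ if it lies in $Y_j$, and colour $0$ if it lies in none of these sets. The connectors and the sets $X_v$ are pairwise disjoint connected subsets of the body of $B$. Since this body is connected, it contains a shortest path from the entry of $B$ to their union, and we add this path to the set in which it ends. We then do the same for the exit of $B$.

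Call a connector of colour $j$ {\em private} if it now contains the entry or the exit of $B$, or if $Y_j$ contains no hub of $B$. There are at most $b+2$ private connectors. Every other connector of colour $j$ is adjacent to a hub of colour $j$, because $Y_j$ is connected, and we merge it with one such hub.

We define an $a$-bead $W'$ as follows. Its body consists of the vertices $1,\ldots,k$, with branch sets $X_1,\ldots,X_k$, and of vertices $k+1,\ldots,l$, whose branch sets are the private connectors. The branch set of its $i$-th hub consists of the $i$-th hub of $B$ and the connectors merged with it. Thus each vertex outside $[k]$ inherits a colour. Inside $[k]$ we take the edges of $W$. For each edge of $W$ between $v\in[k]$ and a hub, we join $v$ to the vertex whose branch set contains the corresponding contact. The entry and the exit of $W'$ are the vertices whose branch sets contain those of $B$. Every private connector contains a contact, so the body of $W'$ is connected. Hence $W'$ is an $a$-bead on $[l]$ with $k\leq l\leq k+b+2$ and $W'\sqsubseteq B$.

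A vertex $v\in[k]$ is adjacent in $W$ to the $j$-th hub if and only if it has a neighbour of colour $j$ in $W'$. Therefore $W$ is determined by $W'$, the colours of at most $a+b+2$ vertices, and its own entry and exit. Lemma~\ref{lem:count} bounds the number of possible $W'$, and the assertion follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:order}}\label{sub:order}
For $c\geq0$, take $B_1,\ldots,B_r$ from Theorem~\ref{thm:finite} and set $c^+:=\min_i\gamma(B_i)$. This is the smallest element of $\Gamma$ that is larger than $c$. Hence no strictly decreasing sequence in $\Gamma$ converges to $c$. As $c$ was arbitrary, $\Gamma$ is well-ordered.

Now let $c\in\R$ be an accumulation point of $\Gamma$. By the above, $c$ is the limit of a strictly increasing sequence in $\Gamma$. Theorem~\ref{thm:chains} provides beads $B_1,B_2,\ldots$ with $\gamma(B_i)\leq c$ and $\gamma(B_i)\to c$. By Lemma~\ref{lem:large} we may assume that they all lie in one set $\cB(a,t)$. By Lemma~\ref{lem:encode} we may pass to a subsequence with $B_1\sqsubseteq B_2\sqsubseteq\cdots$. The class
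\begin{align*}
\cU:=\bigcup_{i\geq1}\ch{B_i}
\end{align*}
is minor-closed, omits $K_t$, and satisfies $\gamma(\cU)\geq c$.

Define $d$ and $\cR(k)$ as in Section~\ref{sec:upper} for the class $\cU$, and fix $k$. For each $W\in\cR(k)$, the graph $W^{a+1}$ is a minor of some $B_i^q$. The set $\cR(k)$ is finite, so by \eqref{eq:mono} and \eqref{eq:factor} one pair $(i,q)$ serves all these $W$. We apply Lemma~\ref{lem:split} to the $a$-bead $B_i^q$, for which $\gamma(B_i^q)\leq c$, and obtain
\begin{align*}
|\cR(k)|\leq k^2(d+1)^{a+d+2}\sum_{l=k}^{k+d+2}e\,l^2\,l!\,c^l.
\end{align*}
The right-hand side is at most $c^kk!$ times a polynomial in $k$. Theorem~\ref{thm:many} now gives $\gamma(\cU)\leq c$. Thus $c=\gamma(\cU)\in\Gamma$, and $\Gamma$ is closed. \qed

\subsection{Proof of Theorem \ref{thm:type}}
We first show that the order type of $\Gamma$ is at least $\theta$. For a non-empty graph $H$, let $H'$ be obtained by adding a vertex adjacent to all others. Deleting any one vertex from $H'$ leaves a graph that contains a copy of $H$. Therefore $H'\preceq J'$ implies $H\preceq J$, as we may drop the branch set containing the new vertex of $J'$, if there is one. Hence the graphs $\widehat H:=(H')'$ are 2-connected and satisfy
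\begin{align}\label{eq:hat}
\widehat H\preceq\widehat J\quad\implies\quad H\preceq J.
\end{align}
Let $\leq$ be a linear extension of the minor relation, and set $\cA_H:=\Ex(\{\widehat J\mid J\geq H\})$. By Theorem~\ref{thm:gmt}, finitely many of the graphs $\widehat J$ suffice to define this class. If $H_1<H_2$, then $\widehat{H_1}\in\cA_{H_2}$ by \eqref{eq:hat}, and $\cA_{H_1}\subseteq\cA_{H_2}\cap\Ex(\{\widehat{H_1}\})$. Lemma~\ref{lem:strict} yields $\gamma(\cA_{H_1})<\gamma(\cA_{H_2})$. So every linear extension embeds into $\Gamma$, as required.

For the converse it is enough to show that $\Gamma\cap[0,c]$ has order type at most $\theta$ for each $c\geq0$. We use the notation $x^+$ from Section~\ref{sub:order}. For each $x\in\Gamma\cap[0,c]$ there is a bead $B_x$ with $\gamma(B_x)=x^+\leq c^+$. By Lemma~\ref{lem:large} we may take all these beads from one set $\cB(a,t)$. Let $G_x:=\varphi(B_x)$, with $\varphi$ as in Lemma~\ref{lem:encode}. If $G_x\preceq G_y$, then $x^+\leq y^+$ and hence $x\leq y$. For a graph $H$ define
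\begin{align*}
f(H):=\min\left\{x\in\Gamma\cap[0,c]\mid H\preceq G_x\right\},
\end{align*}
where the minimum of the empty set is $\infty$. Then $f(G_x)=x$, and $H\preceq J$ implies $f(H)\leq f(J)$. Order the isomorphism types of graphs by $f(H)$, break ties by $v(H)+e(H)$, and break the remaining ties arbitrarily. This is a linear extension of the minor relation, and $x\mapsto G_x$ embeds $\Gamma\cap[0,c]$ into it. \qed

\begin{remark}\label{rem:gmt}
The graph minor theorem can be recovered from the statement that $\Gamma$ is well-ordered. Suppose that $H_1,H_2,\ldots$ were graphs with $H_i\not\preceq H_j$ for all $i<j$. By \eqref{eq:hat} and Lemma~\ref{lem:strict}, the growth constants of the classes $\Ex(\{\widehat{H_1},\ldots,\widehat{H_i}\})$ would form an infinite strictly decreasing sequence.
\end{remark}

\section{Discussion}\label{sec:discussion}
The list of beads in Theorem~\ref{thm:finite} comes from a well-quasi-order argument, which does not tell us how to find it. For the same reason, we prove only the existence of the algorithms in Theorem~\ref{thm:algorithm}\ref{alg:b}. The most interesting threshold at which to make the list explicit is the planar one.

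\begin{question}
Which chain classes are minimal among those with growth constant larger than $\gamma(\cP)$? How wide is the gap in $\Gamma$ above $\gamma(\cP)$?
\end{question}

Theorem~\ref{thm:finite} concerns a strict inequality. It also characterises the condition $\gamma(\cA)\geq c$ whenever $c>0$ is not an accumulation point of $\Gamma$. At accumulation points, the minimal classes can have unbounded path-width, and our argument does not bound their number.

\begin{question}
Are there, for every $c\in\Gamma$, only finitely many inclusion-minimal minor-closed classes with growth constant $c$?
\end{question}

Finally, Corollary~\ref{cor:degree} is a statement on the exponential scale. The graphs it describes may form a vanishing proportion of $\cA(n)$, so it does not determine the maximum degree of $A(n)$. In view of the dichotomy found by Kang and Missethan \cite{KM} for planar graphs, we ask whether finer properties of the random graph are also controlled by chain classes.

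\begin{question}
Let $\cA$ be a proper minor-closed class whose excluded minors are 2-connected. Is the maximum degree of $A(n)$ concentrated on a set of bounded size if and only if $\ch{F_1}\not\subseteq\cA$, that is, if and only if $\cA$ omits some fan?
\end{question}

\end{document}
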